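\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\begin{document}

\title{On rational points on horocycles and the middle of a continued fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the triples $(a/q,\ \bar a/q,\ (a+i)/q)$, where $a\bar a\equiv 1 \pmod q$, equidistribute in the product of two circles and the modular surface, with a power saving and for every modulus $q$. This removes the congruence condition from a theorem of Einsiedler, Luethi and Shah and makes it effective. For prime $q$ we show that the three coordinates stay independent when the first two are tested against arbitrary functions varying at scale $q^{-1+\eps}$. In particular, the beginning, the end and the middle partial quotient of the continued fraction of $a/q$ are asymptotically jointly independent.
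\end{abstract}

\maketitle

\section{Introduction}

Fix a large integer $q$. For a residue $a$ coprime to $q$ write $\bar a$ for its inverse, and expand
\[
\frac aq=[0;b_1,\dots,b_s],\qquad b_s\ge2 .
\]
If $q_0,\dots,q_s=q$ are the denominators of the convergents, then $q_{s-1}\equiv\pm\bar a\pmod q$ and $q_{s-1}/q=[0;b_s,\dots,b_1]$. So the approximate value of $a/q$ gives the beginning of the expansion, and that of $\bar a/q$ gives its end. The middle is described by a lattice. Put $\Gamma=\SL_2(\Z)$, $X=\Gamma\backslash\SL_2(\R)$,
\[
n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
d(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad
x_a(y)=\Gamma n(a/q)d(y).
\]
The continued fraction codes the geodesic segment $x_a(y)$, $q^{-2}\le y\le1$. We denote its midpoint by $x_a=x_a(1/q)$. This point lies over $(a+i)/q$ on the modular surface.

The pairs $(a/q,\bar a/q)$ equidistribute by the classical bounds for Kloosterman sums. Answering a question from \cite{EMSS}, Einsiedler, Luethi and Shah \cite{ELS} proved effective equidistribution of the pairs $(a/q,x_a)$. They also proved that the triples $(a/q,\bar a/q,x_a)$ equidistribute, but only for $q$ coprime to two fixed primes and without a rate. For prime $q$ a power saving is given by the work of Fouvry, Kowalski and Michel \cite{FKM}. Related joint equidistribution problems are studied in \cite{BM} and \cite{As}. Our first result treats the triples for all moduli.

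Let $\E_a$ be the average over the residues coprime to $q$. Let $\Lip(\Lambda)$ be the set of $1$-periodic functions which are bounded by $1$ and have Lipschitz constant at most $\Lambda$.

\begin{theorem}\label{t:all}
For every $\eps\in(0,1)$ there is $\delta>0$ such that for all integers $q\ge2$, all $\Phi\in C_c^\infty(X)$, $F\in\Lip(q^{1-\eps})$ and $G\in\Lip(q^{\delta})$ one has
\[
\E_a\,F(a/q)\,G(\bar a/q)\,\Phi(x_a)=\int F\int G\int\Phi+O_{\eps,\Phi}(q^{-\delta}).
\]
\end{theorem}

Here $F$ sees almost all of the first half of the expansion, but $G$ sees only a small part of the second half. For prime moduli we can let both functions go nearly to the middle. This is the harder of our two results.

\begin{theorem}\label{t:prime}
Let $\eps\in(0,1/4)$ and let $q=p$ be a large prime. For all $\Phi\in C_c^\infty(X)$ and $F,G\in\Lip(p^{1-\eps})$ one has
\[
\E_a\,F(a/p)\,G(\bar a/p)\,\Phi(x_a)=\int F\int G\int\Phi+O_{\eps,\Phi}\big((\log\log p)^{-1/4+\eps}\big).
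\]
\end{theorem}

The exponent $1-\eps$ cannot be raised to $1$, since $\ov{\Phi(x_a)}$ is itself a function of $a/p$ with Lipschitz constant $O(p)$. We give two consequences.

\begin{corollary}\label{c:heights}
Fix $0<\alpha_1<\dots<\alpha_k<2$. The points
\[
\big(a/q,\ \bar a/q,\ x_a(q^{-\alpha_1}),\dots,x_a(q^{-\alpha_k})\big)
\]
equidistribute in $(\R/\Z)^2\times X^k$ as $q\to\infty$ along primes. For a product of smooth compactly supported test functions the error is $O((\log\log q)^{-1/4+\eps})$. If $\alpha_k\le1$, then they equidistribute along all integers, with a power saving.
\end{corollary}

Call $b(a)=b_{i+1}$, where $q_i\le\sqrt q<q_{i+1}$, the \emph{middle partial quotient} of $a/q$.

\begin{corollary}\label{c:cf}
Fix $\eps>0$ and $k\ge1$. Let $p$ be a prime and let $C(\xi)$ be the list of the convergents of $\xi\in(0,1)$ with denominators at most $p^{1/2-\eps}$. Suppose that membership in $A\subseteq\F_p^*$ depends only on $C(a/p)$, and membership in $B\subseteq\F_p^*$ only on $C(\bar a/p)$. Then for a uniformly random $a\in\F_p^*$
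\[
\PP\big(a\in A\cap B,\ b(a)=k\big)=\PP(A)\,\PP(B)\,\PP\big(b(a)=k\big)+o(1)
\]
as $p\to\infty$, uniformly in $A$ and $B$.
\end{corollary}

Without the factor $\Phi$, Theorem \ref{t:prime} is known. It comes from growth in $\SL_2(\F_p)$, see \cite{He}, \cite{BG}, \cite{Bo}, \cite{Sh}, and it was applied to the two ends of a continued fraction by Moshchevitin, Murphy and Shkredov \cite{MMS}. That argument averages over $a\mapsto a+j$ and $\bar a\mapsto\bar a+j$. Both maps move $x_a$, so it says nothing about the middle. The recent preprints \cite{Sh2}, \cite{Zh} on Zaremba's conjecture address the middle in order to find numerators with small partial quotients, but do not give its distribution. The theory of joinings \cite{EL} is a natural route to an ineffective form of Corollary \ref{c:heights} for primes, but it does not apply to arbitrary $F$ and $G$.

The proof of Theorem \ref{t:all} combines averaging along the horocycle, as in Venkatesh \cite{Ve}, with a high moment in the manner of Burgess \cite{Bu}. It uses the familiar fact that horocycle orbits diverge only polynomially. For Theorem \ref{t:prime} we expand $F(a/p)G(\bar a/p)$ and $\Phi(x_a)$ in multiplicative characters and show that they are carried by almost disjoint sets of characters. For the first function we use growth in $\SL_2(\F_p)$. For the second we use Harper's idea \cite{H1}, \cite{H2} that the mean square of a character sum comes from the rare characters whose short Euler products cross a barrier. Blomer and Brumley \cite{BB} earlier derived joint equidistribution, under the Riemann hypothesis for automorphic $L$-functions, from the fact that two families of periods are large at different characters.

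\section{Definitions}

We write $e(x)=e^{2\pi ix}$, and $\ell$ always denotes a prime. Logarithms are natural. An integral with no measure indicated is taken against the invariant probability measure on $\R/\Z$ or on the relevant quotient of $\SL_2(\R)$. Implied constants may depend on $\eps$ and $\Phi$. The letter $c$ denotes a positive constant which may depend on $\eps$ and may change from line to line.

For a function $\Psi$ on a quotient of $\SL_2(\R)$ put
\[
\|\Psi\|_L=\sup|\Psi|+\sup_{x,\ g\ne1}\frac{|\Psi(xg)-\Psi(x)|}{\|g-1\|},
\]
where matrices carry the operator norm. Right translation by $g$ multiplies this norm by at most $\|g\|^2$.

We use two identities. With $w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$,
\begin{equation}\label{f:ident}
x_{a+j}=x_a\,n(j),\qquad x_a(y)=x_{-\bar a}\big(1/(q^2y)\big)\,w .
\end{equation}
The first holds for all residues $a$, coprime to $q$ or not. The second follows on multiplying $n(a/q)d(y)$ on the left by the matrix of $\Gamma$ with rows $(-\bar a,\ast)$ and $(q,-a)$.

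For $(m,Q)=1$ the Hecke operator on $\Gamma_0(Q)\backslash\SL_2(\R)$ is normalized to be an average:
\[
T_m\Psi(g)=\frac1{\sigma_1(m)}\sum_{st=m}\ \sum_{b\bmod t}\Psi\big(n(b/t)\,d(s/t)\,g\big),
\]
where $\sigma_1(m)$ is the sum of the divisors of $m$.

\section{On Hecke operators and one end of the expansion}

We begin with the standard facts that we need, see \cite{IK} and \cite{COU}. By the bounds of Deligne \cite{De} and Kim--Sarnak \cite{KS}, the norm of $T_m$ on the square-integrable functions of mean zero is $O(m^{-1/3})$, uniformly in $Q$.

The functions of mean zero in $L^2(X)$ decompose into a direct sum of cuspidal representations and a direct integral of Eisenstein representations. On each such representation $\pi$ the operator $T_\ell$ is the scalar $\lambda_\pi(\ell)\sqrt\ell/(\ell+1)$, where $\lambda_\pi(\ell)$ is real and
\begin{equation}\label{f:KS}
|\lambda_\pi(\ell)|\le2\ell^{7/64}.
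\end{equation}
Let $R(\pi)$ be $2$ plus the absolute value of the Casimir eigenvalue. There are $O(R)$ cuspidal $\pi$ with $R(\pi)\le R$. For an Eisenstein representation $\lambda_\pi(\ell)=2\cos(r\log\ell)$ with $r$ real and $|r|\le R(\pi)$.

\begin{lemma}\label{l:hecke}
Let $(m,Q)=1$, $s\ge1$, and let $\Psi$ be a function on $\Gamma_0(Q)\backslash\SL_2(\R)$. Then
\begin{equation}\label{f:hecke}
T_m\Psi(d(s))=\int\Psi+O\big(\|\Psi\|_L\,Qs\,m^{-1/8}\big).
\end{equation}
If $Q=1$, then for every $q$
\begin{equation}\label{f:allres}
\frac1q\sum_{a\bmod q}\Psi(x_a)=\int\Psi+O\big(\|\Psi\|_L\,q^{-1/10}\big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\int\Psi=0$ and $\|\Psi\|_L=1$. Let $B$ be the ball $\|g-1\|\le\rho$, where $\rho\le1$. Since $T_m$ commutes with right translations, $T_m\Psi(d(s))$ is within $\rho$ of the average of $T_m\Psi$ over $d(s)B$. This set covers each point of the quotient $O(s)$ times, and the quotient has volume $O(Q^2)$. By the Cauchy--Schwarz inequality the average is $O((sQ^2\rho^{-3})^{1/2}m^{-1/3})$. The choice $\rho=m^{-2/15}$ gives \eqref{f:hecke}.

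M\"obius inversion in the definition of $T_m$ gives
\[
\sum_{a\bmod q}\Psi(x_a)=\sum_{s\mid q}\mu(s)\,\sigma_1(q/s)\,T_{q/s}\Psi(d(s)).
\]
Each term is at most $q^{1+o(1)}\min\{s^{-1},(q/s)^{-1/8}\}\le q^{8/9+o(1)}$, and \eqref{f:allres} follows.
\end{proof}

The next lemma says that one end alone is independent of the middle. For fixed $F$ this is the result of \cite{ELS} on pairs.

\begin{lemma}\label{l:one}
For every $q$, every $\Phi\in C_c^\infty(X)$ and every $F\in\Lip(q^{1-\eps})$,
\[
\E_aF(a/q)\Phi(x_a)=\int F\int\Phi+O(q^{-\eps/500}).
\]
The same is true with $F(\bar a/q)$ in place of $F(a/q)$.
\end{lemma}

\begin{proof}
The second statement follows from the first and \eqref{f:ident}. For the first, by M\"obius inversion it suffices to show that for each $s\mid q$
\begin{equation}\label{f:prog}
\sum_{a\bmod q,\ s\mid a}F(a/q)\Phi(x_a)=\frac qs\int F\int\Phi+O(q^{1-\eps/400}).
\end{equation}
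Put $J=\lfloor q^{\eps/100}\rfloor$. For $s>J$ the claim is trivial, so let $s\le J$. Write $\Phi=\int\Phi+\Phi_0$. The constant part gives a Riemann sum for $\int F$, with error $O(q^{1-\eps})$. In the other part replace $a$ by $a+sj$ and average over $1\le j\le J$. Up to $O(Jq^{1-\eps})$, the result is bounded by
\[
\sum_{a\bmod q}\Psi(x_a),\qquad\text{where}\quad\Psi(x)=\Big|\frac1J\sum_{j\le J}\Phi_0(x\,n(sj))\Big|.
\]
We have $\|\Psi\|_L\ll J^4$. The correlation of $\Phi_0$ with its translate by $n(t)$ is $O((1+|t|)^{-1/2})$, see \cite{Ra}, and hence $\int\Psi\le\|\Psi\|_2\ll J^{-1/4}$. Now \eqref{f:allres} gives \eqref{f:prog}.
\end{proof}

In the last section we shall also need a form of Mertens' theorem.

\begin{lemma}\label{l:mertens}
There is an absolute constant $C_0\ge1$ such that for cuspidal $\pi$ and $x\ge3$
\[
\sum_{\ell\le x}\frac{\lambda_\pi(\ell)^2}{\ell}=\log\log x+O\big(R(\pi)^{C_0}\big),
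\qquad
\sum_{\ell\le x}\frac{\lambda_\pi(\ell)^2}{\ell}\ll\log\log x+\log R(\pi).
\]
\end{lemma}

\begin{proof}
Let $R=R(\pi)$ and $D(s)=\zeta(s)L(s,\mathrm{Sym}^2\pi)$. Then $-D'/D=\sum\Lambda_\pi(m)m^{-s}$ with $\Lambda_\pi\ge0$ and $\Lambda_\pi(\ell)=\lambda_\pi(\ell)^2\log\ell$. The function $L(s,\mathrm{Sym}^2\pi)$ is entire \cite{GJ}, it is bounded by $R^{O(1)}$ near $[1,2]$ by convexity, and $L(1,\mathrm{Sym}^2\pi)\gg1/R$ by \cite{HL}. It follows that $L(\beta,\mathrm{Sym}^2\pi)\gg R^{-O(1)}$ for $1\le\beta\le2$: very near $1$ use the bound for the derivative, and elsewhere use $D(\beta)\ge1$. So at $\beta=1+1/\log x$
\[
\log D(\beta)=\log\log x+O(\log R),\qquad -\frac{D'}{D}(\beta)\ll\log x+R^{O(1)}.
\]
Our sum is at most $e\log D(\beta)$, which is the second claim. Termwise comparison shows that $\sum_{m\le x}\Lambda_\pi(m)/(m\log m)$ differs from $\log D(\beta)$ by $O(|D'/D(\beta)|/\log x)$. Higher prime powers contribute $O(1)$ by \eqref{f:KS}, and the first claim follows.
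\end{proof}

\section{On inverses to an arbitrary modulus}

For an integer $h\ne0$ put $K(a)=e(h\bar a/q)$ if $(a,q)=1$, and $K(a)=0$ otherwise.

\begin{lemma}\label{l:corr}
Let $0<|h|\le J$ and $j_1,\dots,j_{22}\in\{1,\dots,J\}$, and suppose that some value occurs exactly once among the $j_i$. Then
\[
\sum_{a\bmod q}\ \prod_{i\le11}K(a+j_i)\prod_{i>11}\ov{K(a+j_i)}\ll J^{43}q^{1-1/130}.
\]
\end{lemma}

\begin{proof}
We may assume that $j_1$ occurs once. Put $\Delta=h\prod_{i\ge2}(j_i-j_1)^2$, so that $0<|\Delta|\le J^{43}$. Let $f(x)=h\sum_i\pm(x+j_i)^{-1}$, with the plus sign for $i\le11$. By the Chinese remainder theorem our sum is a product, over $\ell^k\,\|\,q$, of sums of $e(uf(a)/\ell^k)$. Here $u$ is a unit and $a$ runs over the residues for which all $a+j_i$ are units. We claim that each factor is
\begin{equation}\label{f:local}
O\big(\ell^{k(1-1/126)}\gcd(\Delta,\ell^k)\big).
\end{equation}
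The lemma follows, because the implied constants multiply to $q^{o(1)}$.

Let $k=1$. If $\ell\mid\Delta$, then \eqref{f:local} is trivial. Otherwise $f$ has a simple pole at $-j_1$ modulo $\ell$, and Weil's bound gives $O(\sqrt\ell)$.

Let $k\ge2$ and $s=\lfloor k/2\rfloor\ge k/3$. Since $f(a+\ell^{k-s}y)\equiv f(a)+\ell^{k-s}yf'(a)\pmod{\ell^k}$, summation over $y$ leaves only those $a$ for which $\ell^s\mid P(a)$, where
\[
P(x)=f'(x)\prod_i(x+j_i)^2\in\Z[x].
\]
This polynomial has degree at most $42$, and its content divides $P(-j_1)=-\Delta$. A polynomial of degree at most $42$ which is nonzero modulo $\ell$ has $O(\ell^{t(1-1/42)})$ roots modulo $\ell^t$, see \cite{Ko}. After dividing out the content we find that the proportion of such $a$ is $O(\ell^{-s/42}\gcd(\Delta,\ell^k))$. This is \eqref{f:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
Put $J=\lfloor q^{\eps/10^4}\rfloor$ and let $0<|h|\le J$. We first estimate
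\[
S_h=\sum_{a\bmod q}F(a/q)K(a)\Phi(x_a).
\]
Shifting $a$ by $1,\dots,J$ and using \eqref{f:ident}, we get
\[
|S_h|\le\sum_{a\bmod q}\Big|\frac1J\sum_{j\le J}K(a+j)\,\Phi(x_an(j))\Big|+O(Jq^{1-\eps}).
\]

The sequences $(\Phi(xn(j)))_{j\le J}$, $x\in X$, can be approximated by a short list. Choose $O(J^9)$ points $\omega$ such that every point of the support of $\Phi$ equals $\omega g$ with $\|g-1\|\le J^{-3}$. If the sequence of $x$ is not zero, then $xn(j_0)=\omega g$ for some $j_0\le J$. Conjugation by $n(j-j_0)$ expands by $O(J^2)$, so
\[
\Phi(xn(j))=\Phi(\omega\,n(j-j_0))+O(1/J)\qquad(j\le J).
\]
Thus there is a set $\mathcal C$ of $O(J^{10})$ bounded sequences which approximates all of them to within $O(1/J)$.

Only $O(J^{11})$ tuples $(j_1,\dots,j_{22})$ have no value occurring exactly once. By Lemma \ref{l:corr}, for each $(c_j)\in\mathcal C$
\[
\sum_{a\bmod q}\Big|\frac1J\sum_{j\le J}c_jK(a+j)\Big|^{22}\ll qJ^{-11}+J^{43}q^{1-1/130}\ll qJ^{-11}.
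\]
Bounding the maximum over $\mathcal C$ by the sum and applying H\"older's inequality, we obtain $S_h\ll qJ^{-1/22}$.

Now let $\delta=\eps/10^6$ and replace $G$ by its Fej\'er mean of degree $\lfloor q^{3\delta}\rfloor$. This changes $G$ by $O(q^{-\delta})$. The constant term gives the main term by Lemma \ref{l:one}. The other terms contribute $O(q^{3\delta+o(1)}J^{-1/22})=O(q^{-\delta})$.
\end{proof}

\section{On two multiplicative spectra}\label{s:spectra}

From now on $q=p$ is prime. Let $\cP$ be a finite set of primes smaller than $p$, and let $\mathbb T^{\cP}$ be the torus of all $z=(z_\ell)_{\ell\in\cP}$ with $|z_\ell|=1$. For $k\in\Z^{\cP}$ put $z^k=\prod z_\ell^{k_\ell}$ and $|k|=\sum|k_\ell|$, and write
\[
\prod_\ell\ell^{k_\ell}=u/v,\qquad (u,v)=1 .
\]
Given a function $f=\sum_\chi\widehat f(\chi)\chi$ on $\F_p^*$, let $\sigma_f$ be the measure on $\mathbb T^{\cP}$ which puts the mass $|\widehat f(\chi)|^2$ at the point $(\chi(\ell))_{\ell\in\cP}$ for each character $\chi$. Then
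\[
\int z^k\,d\sigma_f=\E_af(ua)\ov{f(va)} .
\]
In this section we compute these moments for the two ends and for the middle. For the ends we use the following consequence of the Bourgain--Gamburd method. It is \cite[Theorem 3]{Sh} for the map $x\mapsto-1/x$.

\begin{theorem}\label{t:BG}
There are absolute constants $c_1,\kappa>0$ with the following property. Let $N\le p^{c_1}$ be sufficiently large, let $S\subseteq\{1,\dots,N\}^2$ have at least $N^{3/2}$ elements, and let $A,B\subseteq\F_p$. Then the number of $(i,j)\in S$, $a\in A$, $b\in B$ with $(a+i)(b+j)=-1$ is
\[
\frac{|S||A||B|}{p}+O\big(\sqrt{|A||B|}\;|S|^{1-\kappa}\big).
\]
\end{theorem}

\begin{lemma}\label{l:two}
For $F,G\in\Lip(p^{1-\eps})$ and an integer $1\le Q\le p^c$,
\[
\E_aF(a/p)\,G(\ov{Qa}/p)=\int F\int G+O(p^{-c}).
\]
\end{lemma}

\begin{proof}
Let $N=\lfloor p^{\min\{c_1,\eps/2\}}\rfloor$ and $Q\le N^{1/3}$. Let $S$ consist of the pairs $(i,j)$ with $Q\mid j$. By decomposition into level sets, Theorem \ref{t:BG} applies to the bounded functions $f_1(a)=F(a/p)$ and $f_2(b)=G(-\bar Qb/p)$. It shows that the average of $f_1(a-i)f_2(-\bar a-j)$ over $a\in\F_p^*$ and $(i,j)\in S$ is $\int F\int G+O(p^{-c})$. Removing the shifts $i$ and $j$ changes each term by $O(Np^{-\eps})$.
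\end{proof}

\begin{lemma}\label{l:H}
Let $F,G\in\Lip(p^{1-\eps})$ be trigonometric polynomials of mean zero and degree less than $p$, and let $H(a)=F(a/p)G(\bar a/p)$. There is a positive measure $\nu_H$ on $\mathbb T^{\cP}$ such that
\begin{equation}\label{f:Hmom}
\int z^k\,d\sigma_H=\int z^k\,d\nu_H+O(p^{-c})\qquad\text{whenever } uv\le p^c .
\end{equation}
If $c_\ell$ are complex numbers with $|c_\ell|\le1/\log_2p$, then
\begin{equation}\label{f:Hexp}
\int\exp\Big(\sum_\ell\mathrm{Re}\,(c_\ell z_\ell)\Big)\,d\nu_H\ll\exp\Big(\frac14\sum_\ell|c_\ell|^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\gamma_F(k)=\int_0^1F(ux)\ov{F(vx)}\,dx$. This integral does not change when $u$ and $v$ are multiplied by the same positive integer. Hence every matrix $(\gamma_F(k_i-k_j))$ is a Gram matrix, and $\gamma_F$ is positive definite. So is $\gamma_F(k)\gamma_G(-k)$, and we let $\nu_H$ be the measure with these moments. We have
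\[
H(ua)\ov{H(va)}=F_*(a/p)\,G_*(\ov{uva}/p),
\]
where $F_*(x)=F(ux)\ov{F(vx)}$ and $G_*(x)=G(vx)\ov{G(ux)}$. Both functions lie in $\Lip(p^{1-\eps/2})$ if $c$ is small, and Lemma \ref{l:two} gives \eqref{f:Hmom}.

Write $F(x)=\sum\alpha_me(mx)$, where $0<|m|<p$. Then $\gamma_F(k)=\sum_s\alpha_{sv}\ov{\alpha_{su}}$, so
\[
|\gamma_F(k)|^2\le\sum_{v\mid m}|\alpha_m|^2\ \sum_{u\mid m}|\alpha_m|^2 .
\]
Put $\omega=\log_2p$. Each $m$ has at most $\omega^i$ divisors which are products of $i$ primes, and $\sum|\alpha_m|^2\le1$. Therefore $\sum_{|k|=j}|\gamma_F(k)|^2\le(j+1)\omega^j$. The same holds for $G$, whence
\begin{equation}\label{f:level}
\sum_{|k|=j}\Big|\int z^k\,d\nu_H\Big|\le(j+1)\,\omega^j .
\end{equation}
The $m$-th Fourier coefficient of $\exp(\mathrm{Re}\,cz)$ has modulus $I_{|m|}(|c|)\le(|c|/2)^{|m|}e^{|c|^2/4}$, where $I_m$ is the modified Bessel function. So the coefficient of $z^k$ in the integrand of \eqref{f:Hexp} is at most $(2\omega)^{-|k|}\exp(\frac14\sum|c_\ell|^2)$. Together with \eqref{f:level} this proves \eqref{f:Hexp}.
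\end{proof}

Bound \eqref{f:Hexp} is what one would have for independent uniform $z_\ell$. The middle behaves differently. For a representation $\pi$ and a real $t$, let $\nu_{\pi,t}$ be the law of $z_\ell=\ell^{it}\zeta_\ell$, where the $\zeta_\ell$ are independent and $\zeta_\ell$ has density proportional to
\[
|P_\ell(\zeta)|^{-2},\qquad P_\ell(\zeta)=1-\lambda_\pi(\ell)\ell^{-1/2}\zeta+\ell^{-1}\zeta^2,
\]
on the unit circle. We shall only use large $\ell$, for which $|P_\ell-1|\le1/10$ on the unit disc by \eqref{f:KS}. The moments $\varphi_\ell(j)=\E\zeta_\ell^j$ are even in $j$. Since $\zeta^{-j}/\ov{P_\ell(\zeta)}$ has mean zero for $j\ge1$, they satisfy
\begin{equation}\label{f:rec}
\varphi_\ell(1)=\frac{\lambda_\pi(\ell)\sqrt\ell}{\ell+1},\qquad
\ell\varphi_\ell(j+1)+\varphi_\ell(j-1)=\lambda_\pi(\ell)\sqrt\ell\,\varphi_\ell(j)\quad(j\ge1).
\end{equation}

\begin{lemma}\label{l:Phi}
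Let $\Phi\in C_c^\infty(X)$, $\Phi_0=\Phi-\int\Phi$ and $\phi(a)=\Phi_0(x_a)$. There is a positive measure $\varrho$ on pairs $(\pi,t)$, depending only on $\Phi$, such that
\begin{equation}\label{f:tail}
\int(R(\pi)+|t|)^B\,d\varrho<\infty\qquad\text{for every }B,
\end{equation}
and the measure $\nu_\phi=\int\nu_{\pi,t}\,d\varrho$ satisfies
\begin{equation}\label{f:Phimom}
\int z^k\,d\sigma_\phi=\int z^k\,d\nu_\phi+O\big((uv)^2p^{-1/8}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi_u(x)=\Phi_0(x\,d(1/u))$. The function $\Psi(g)=\Phi_u(d(u)g)\ov{\Phi_v(d(v)g)}$ is left invariant under $\Gamma_0(uv)$, and $\|\Psi\|_L\ll uv$. Its value at $n(a/p)d(1/p)$ is $\phi(ua)\ov{\phi(va)}$. So the left side of \eqref{f:Phimom} equals $T_p\Psi(1)+O(1/p)$, which by \eqref{f:hecke} is $\int\Psi+O((uv)^2p^{-1/8})$.

The substitution $g\mapsto d(1/v)g$ shows that $\int\Psi=\langle A\Phi_u,\Phi_v\rangle$, where $A$ is the averaging operator of the double coset of $\mathrm{diag}(u,v)$. This operator is the product over $\ell$ of the averages $A_{\ell,|k_\ell|}$, where $A_{\ell,j}$ averages over the sphere of radius $j$ in the $(\ell+1)$-regular Hecke tree. We have $A_{\ell,1}=T_\ell$ and
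\[
(\ell+1)T_\ell A_{\ell,j}=\ell A_{\ell,j+1}+A_{\ell,j-1}\qquad(j\ge1).
\]
Comparing with \eqref{f:rec}, we see that $A_{\ell,j}$ acts on $\pi$ as $\varphi_\ell(j)$.

Decompose $\Phi_0$ with respect to $\pi$, and then with respect to the right action of $d(y)$, which acts by the characters $y^{-it}$. Let $\varrho$ be the resulting spectral measure. Then
\[
\int\Psi=\int(u/v)^{it}\prod_\ell\varphi_\ell(k_\ell)\,d\varrho=\int z^k\,d\nu_\phi .
\]
Finally, \eqref{f:tail} holds because all derivatives of $\Phi_0$ lie in $L^2(X)$.
\end{proof}

\section{On the middle of the continued fraction}

We now prove Theorem \ref{t:prime}. Split each of $F$, $G$, $\Phi$ into its mean and a function of mean zero. Lemmas \ref{l:one} and \ref{l:two} handle, with a power saving, all terms except the one in which the three factors have mean zero. In that term we may rescale $F$ and $G$, conjugate them, and replace them by their Fej\'er means of degree $p-1$. So in the notation of Lemmas \ref{l:H} and \ref{l:Phi} we have to bound $\E_a\phi(a)\ov{H(a)}$. By the Parseval identity and the Cauchy--Schwarz inequality, for any $W:\mathbb T^{\cP}\to[0,1]$
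\begin{equation}\label{f:split}
\E_a\phi(a)\ov{H(a)}\ll\Big(\int W\,d\sigma_\phi\Big)^{1/2}+\Big(\int(1-W)\,d\sigma_H\Big)^{1/2}.
\end{equation}
We construct $W$, estimate the two integrals with $\nu$ in place of $\sigma$, and then pass back to $\sigma$.

\medskip
\emph{The function $W$.} Put
\[
L=\log\log p,\qquad U=L^{\eps},\qquad R=U^{1/(2C_0)},\qquad Y=(\log p)^{10},\qquad Z_j=Y^{e^j}.
\]
Let $J$ be the largest integer with $\log Z_J\le(\log p)^{1/10}$, so that $J\asymp L$. Let $\cP$ be the set of primes in $(Y,Z_J]$. Let $\mathcal B$ consist of the constant sequence $1$ and the sequences $\lambda_\pi$ for cuspidal $\pi$ with $R(\pi)\le R$. For $b\in\mathcal B$, $1\le j\le J$ and real $t$ define
\[
S_{b,j,t}(z)=\sum_{Y<\ell\le Z_j}\frac{b(\ell)}{\sqrt\ell}\,\mathrm{Re}\,(z_\ell\ell^{-it}),\qquad
V_{b,j}=\sum_{Y<\ell\le Z_j}\frac{b(\ell)^2}{\ell}.
\]
By Lemma \ref{l:mertens} and \eqref{f:KS},
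\begin{equation}\label{f:V}
V_{b,j}=j+O(\sqrt U),\qquad |b(\ell)|/\sqrt\ell\le(\log p)^{-3}\quad(\ell\in\cP).
\end{equation}
Let $\mathcal T_j$ be the set of multiples of $(L^3\log Z_j)^{-1}$ in $[-3R,3R]$. It has $O(L^5e^j)$ elements. List the functions $S_{b,j,t}$ with $t\in\mathcal T_j$ as $S_1,\dots,S_M$, and attach to each the threshold $\theta_i=V_{b,j}+U$. Note that $M\le(\log p)^{1/9}$.

Put $\Lambda=(\log p)^{1/8}$. Let $w_i$ be the convolution of the indicator of $[-\theta_i-1,\theta_i+1]$ with the Fej\'er kernel on $\R$ whose Fourier transform is supported in $[-\Lambda,\Lambda]$. Then $0\le w_i\le1$, and
\[
w_i(x)=1-O(1/\Lambda)\ \text{ if }|x|\le\theta_i,\qquad w_i(x)=O(1/\Lambda)\ \text{ if }|x|\ge\theta_i+2 .
\]
We take $W=\prod_{i\le M}w_i(S_i)$.

\medskip
\emph{The ends stay below the thresholds.} Apply \eqref{f:Hexp} to $\pm2S_{b,j,t}$. With \eqref{f:V} this gives
\[
\nu_H\{|S_{b,j,t}|>V_{b,j}+U\}\ll e^{-V_{b,j}-2U}\le e^{-j-U}.
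\]
Summing over $b$, $j$ and $t\in\mathcal T_j$, we obtain
\begin{equation}\label{f:ends}
\int(1-W)\,d\nu_H\ll L^7e^{-U}+M/\Lambda\ll1/L .
\end{equation}

\medskip
\emph{The middle crosses a threshold.} We show that
\begin{equation}\label{f:middle}
\int W\,d\nu_\phi\ll U/\sqrt L .
\end{equation}
By \eqref{f:tail} the pairs with $R(\pi)>R$ or $|t|>R$ have $\varrho$-measure $O(1/L)$. Fix any other pair $(\pi,t)$ and work with the probability measure $\nu_{\pi,t}$. If $\pi$ is cuspidal, take $b=\lambda_\pi$ and $t_*=t$. If $\lambda_\pi(\ell)=2\cos(r\log\ell)$, take $b=1$ and $t_*=t+r$. By \eqref{f:rec},
\begin{equation}\label{f:drift}
\E S_{b,j,t_*}=\sum_{Y<\ell\le Z_j}\frac{b(\ell)\lambda_\pi(\ell)\cos((t-t_*)\log\ell)}{\ell+1}\ge V_{b,j}-O(\log R).
\end{equation}
In the cuspidal case the inequality is clear. In the Eisenstein case the numerator is $1+\cos(2r\log\ell)$, and we use
\[
\sum_{\ell\le x}\frac{\cos(2r\log\ell)}{\ell}=\log\big|\zeta(1+1/\log x+2ir)\big|+O(1).
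\]
For $|r|\ge1$ the right side is $O(\log R)$. For $|r|\le1$ it is $-\log|1/\log x+2ir|+O(1)$, and the main term increases with $x$.

Consider the centred walk $X_j=S_{b,j,t_*}-\E S_{b,j,t_*}$, $X_0=0$, and the event $\mathcal E=\{\max_{j\le J}X_j\le3U\}$. The increments of $X_j$ are independent. By Hoeffding's inequality and \eqref{f:V}, the largest of their absolute values has expectation $O(U)$. Stopping the walk when it first exceeds $3U$, we get
\[
\E\big[(3U-X_J)1_{\mathcal E}\big]\le3U+\E\max_j|X_j-X_{j-1}|\ll U .
\]
Let $X_J^-=\max\{0,-X_J\}$. On $\mathcal E$ we have $X_J^-\le3U-X_J$. Both $X_J^-$ and $1_{\mathcal E}$ are nonincreasing functions of the increments, so the Harris inequality gives
\[
\PP(\mathcal E)\,\E X_J^-\le\E\big[X_J^-1_{\mathcal E}\big]\ll U .
\]
The density of each $\zeta_\ell$ lies between $1/2$ and $2$. Hence $\E X_J^2\gg L$ and $\E X_J^4\ll L^2$, and H\"older's inequality gives $\E X_J^-=\frac12\E|X_J|\gg\sqrt L$. Thus $\PP(\mathcal E)\ll U/\sqrt L$.

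Let $t_j$ be a point of $\mathcal T_j$ nearest to $t_*$. For $\ell\le Z_j$ we have $|\ell^{-it_j}-\ell^{-it_*}|\le L^{-3}$. So $S_{b,j,t_j}-S_{b,j,t_*}$ has mean $O(L^{-2})$ and variance $O(L^{-5})$, and with probability $1-O(1/L)$ it is at most $1$ in absolute value for all $j$. If this happens and $\mathcal E$ fails, then by \eqref{f:drift} some $S_{b,j,t_j}$ exceeds $V_{b,j}+U+2$, and $W=O(1/\Lambda)$. This proves \eqref{f:middle}.

\medskip
\emph{From $\nu$ to $\sigma$.} Let $(\sigma,\nu)$ be either $(\sigma_H,\nu_H)$ or $(\sigma_\phi,\nu_\phi)$. For $i\le M$ and real $s$ with $1\le|s|\le\log p$,
\begin{equation}\label{f:subg}
\int e^{sS_i}\,d\nu\ll e^{O(Ls^2)} .
\end{equation}
For $\nu_H$ this is \eqref{f:Hexp}. Under any $\nu_{\pi,t}$, the second bound of Lemma \ref{l:mertens}, which is trivial for Eisenstein $\pi$, shows that $S_i$ has mean $O(\sqrt{L(L+\log R(\pi))})$. Hoeffding's inequality then bounds the integral of $e^{sS_i}$ by $R(\pi)e^{O(Ls^2)}$, and \eqref{f:tail} gives \eqref{f:subg} for $\nu_\phi$.

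Let $D$ be an even integer of size $(\log p)^{3/4}$. Taking $s=\pm\sqrt{D/L}$ in \eqref{f:subg}, we get $\int S_i^D\,d\nu\le O(DL)^{D/2}$. For $\xi\in[-\Lambda,\Lambda]^M$ put $S_\xi=2\pi\sum\xi_iS_i$. Since $M\Lambda\le(\log p)^{1/4}$, Minkowski's inequality gives
\[
\int\frac{S_\xi^D}{D!}\,d\nu\le O\big(M\Lambda\sqrt{L/D}\,\big)^D\le e^{-D}.
\]
For $m\le D$ the power $S_\xi^m$ is a combination of monomials $z^k$ with $uv\le Z_J^D=p^{o(1)}$, and the absolute values of its coefficients have sum $p^{o(1)}$. By \eqref{f:Hmom} and \eqref{f:Phimom}, its integrals against $\sigma$ and $\nu$ differ by $O(p^{-c})$. The Taylor polynomial of $e^{iS_\xi}$ of degree $D-1$ has remainder at most $S_\xi^D/D!$. Therefore
\[
\int e^{iS_\xi}\,d\sigma=\int e^{iS_\xi}\,d\nu+O(e^{-D}).
\]
By Fourier inversion, $W$ is the integral of $e^{iS_\xi}$ against $\prod_i\widehat w_i(\xi_i)\,d\xi$, and each $\widehat w_i$ has $L^1$-norm at most $\log p$. Hence
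\[
\int W\,d\sigma=\int W\,d\nu+O\big((\log p)^Me^{-D}\big)=\int W\,d\nu+O(1/L).
\]
The total masses of $\sigma$ and $\nu$ also agree up to $O(p^{-c})$. So \eqref{f:ends} and \eqref{f:middle} hold with $\sigma$ in place of $\nu$, and the right side of \eqref{f:split} is $O(U^{1/2}L^{-1/4})$. Theorem \ref{t:prime} is proved. \qed

\begin{proof}[Proof of Corollary \ref{c:heights}]
Let the test function be $f_1\otimes f_2\otimes\Phi_1\otimes\dots\otimes\Phi_k$. By \eqref{f:ident}, all factors other than a possible one with $\alpha_i=1$ combine into $F(a/q)G(\bar a/q)$, where
\begin{align*}
F(x)&=f_1(x)\prod_{\alpha_i<1}\Phi_i\big(\Gamma n(x)d(q^{-\alpha_i})\big),\\
G(x)&=f_2(x)\prod_{\alpha_i>1}\Phi_i\big(\Gamma n(-x)d(q^{\alpha_i-2})w\big).
\end{align*}
Up to constant factors these lie in $\Lip(q^{1-\eps})$ for all small $\eps$. For primes we apply Theorem \ref{t:prime}, or Lemma \ref{l:two} if no $\alpha_i$ equals $1$. If $\alpha_k\le1$, then $G=f_2$ and we apply Theorem \ref{t:all}, whose proof also covers $\Phi=1$.

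It remains to factor $\int F$ and $\int G$. For $0<y<1$, $Q=\lceil1/y\rceil$ and $f\in\Lip(Q^{1-\eps})$ we have
\[
\int_0^1f(x)\Phi(\Gamma n(x)d(y))\,dx=\int f\int\Phi+O(y^{c}).
\]
Indeed, write $x=(a+\theta)/Q$ with $0\le\theta<1$. Then apply \eqref{f:prog}, with modulus $Q$ and $s=1$, to the right translate of $\Phi$ by $n(\theta)d(Qy)$. These matrices are bounded, so the error is uniform in $\theta$. We use this formula repeatedly, starting with the smallest $y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:cf}]
The list $C(\xi)$ is constant between consecutive Farey fractions of order $\lfloor2p^{1/2-\eps}\rfloor$, and there are $O(p^{1-2\eps})$ of them. Interpolating linearly within distance $p^{\eps-1}$ of these fractions, we find $F,G\in\Lip(p^{1-\eps})$ such that $F(a/p)=1_A(a)$ and $G(\bar a/p)=1_B(a)$ for all but $O(p^{1-\eps})$ values of $a$.

Identify $\Gamma g\in X$ with the lattice $\Z^2g$. Let $(x^-,y^-)$ be a vector of this lattice with $0<x^-\le1$ and the least $|y^-|$. Let $x^+$ be the least positive first coordinate of a vector $(x,y)$ with $|y|<|y^-|$. The function $\beta=\lfloor x^+/x^-\rfloor$ is defined and locally constant at almost every lattice. The lattice $x_a$ consists of the vectors $(m,am+pm')/\sqrt p$ with $m,m'\in\Z$. By the best approximation property of convergents, for this lattice $x^+/x^-=q_{i+1}/q_i$, where $q_i\le\sqrt p<q_{i+1}$. So $\beta(x_a)=b(a)$, except possibly for the $O(\sqrt p)$ residues with $q_i=1$.

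The set $\{\beta=k\}$ has boundary of measure zero, and the points $x_a$ equidistribute by Lemma \ref{l:one}. We may therefore replace its indicator by a fixed function from $C_c^\infty(X)$ with an arbitrarily small error, and Theorem \ref{t:prime} gives the result.
\end{proof}

\begin{remark}
We have not obtained a power saving in Theorem \ref{t:prime}, and we have proved it only for prime moduli. The rate is limited by the probability $U/\sqrt L$ that the walk $X_j$ stays below its barrier. In particular, Corollary \ref{c:cf} says nothing about sets $A$, $B$ of density $p^{-c}$, such as those which occur in Zaremba's problem.
\end{remark}

\end{document}
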